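\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ren}{{\mathbb{R}^N}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\lj}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\res}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\what}{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Optimal decay and exit times]{Nonlocal heat and filtration equations:\\ optimal decay and exit times}
\author{Claude}
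\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal $L^q$--$L^p$ decay, in the whole range $1\le q<p\le\infty$, for the equation $\partial_tu+\lj u=0$ and for equations of porous medium type $\partial_tu+\lj\Phi(u)=0$. The operator $\lj$ is given by an arbitrary symmetric L\'evy kernel, on which nothing is assumed either at the origin or at infinity. The power-type estimates hold also for rough kernels $K(x,y)$. We show that the restricted Nash inequality does not imply decay in $L^\infty$, and we identify the missing condition, a bound on the exit time from sets of small measure. This condition also characterizes the symmetric submarkovian generators for which the porous medium equation has bounded solutions. For L\'evy operators it means that some transition probability is not singular.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the rate at which solutions tend to zero in the nonlocal heat equation
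\begin{equation}\label{heat}
\partial_tu+\lj u=0,\qquad x\in\ren,\ t>0,
\end{equation}
and in the filtration equation
\begin{equation}\label{filt}
\partial_tu+\lj\Phi(u)=0,\qquad \Phi'(s)\ge|s|^{\sigma-1},\quad\sigma\ge1.
\end{equation}
The model operator is
\begin{equation}\label{op}
\lj f(x)=\mathrm{P.V.}\int_\ren(f(x)-f(y))J(x-y)\d y,
\end{equation}
where $J\ge0$ is even and $\int\min\{1,|z|^2\}J(z)\d z<\infty$. We denote its multiplier by $m$. For $1\le q<p\le\infty$ we always write $\delta=1/q-1/p$.

Our starting point is the work of Br\"andle and de Pablo \cite{BP}. They take $J$ radial, positive near the origin, and such that $J(z)\ge c|z|^{-N-\alpha}$ for large $|z|$, where $0<\alpha\le2$. Their main result, \cite[Theorem 4.8]{BP}, is that the solutions of \eqref{heat} satisfy
\begin{equation}\label{BPest}
\|u(t)\|_p\le Ct^{-N\delta/\alpha}\|u_0\|_q,\qquad t>t_0,\quad 1\le q<p<\infty.
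\end{equation}
For $p=\infty$ they state convergence to zero without a rate. For \eqref{filt} they need $\sigma-1<q<p<\infty$.

Energy methods give other results for finite $p$, see \cite{IR,CFRT}. The closest to ours are those of Ca\~nizo and Molino \cite{CM}, who prove the Nash inequality with the $L^1$-norm and treat kernels $K(x,y)$ bounded below near the diagonal, with the exponent $\alpha=2$. Rates in $L^\infty$ for \eqref{heat} are known for regular data or for special classes of convolution kernels \cite{CCR,GKPZ,Kh}. For \eqref{filt} they are known for operators of positive order \cite{PQRV,PQR}. Bonforte and Endal \cite{BE} treat $\Phi(u)=u^\sigma$, $\sigma>1$, $N\ge3$, under hypotheses on a Green function. They also discovered that operators of order zero produce bounded solutions, with the estimate $\|u(t)\|_\infty\le C(t^{-1/(\sigma-1)}+\|u_0\|_1)$, which does not give decay.

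\medskip
\noindent{\sc Decay estimates --}
We first extend \eqref{BPest} to $p=\infty$, in the form
\[
\|u(t)\|_p\le Ct^{-N\delta/\alpha}\|u_0\|_q+C\e^{-ct}\|u_0\|_p,\qquad t>0,
\]
and to all measurable symmetric kernels $K(x,y)$ with the same lower bound at infinity, see Theorem~\ref{th:rough}. We then drop the hypothesis on the tail. For \emph{every} kernel $J\not\equiv0$ and all $1\le q<p\le\infty$,
\[
\|u(t)\|_p\le\kappa(t)^{\delta}\|u_0\|_q+C\e^{-ct}\|u_0\|_p,\qquad
\kappa(t)=\frac1{(2\pi)^N}\int_{|\xi|<1}\e^{-tm(\xi)}\d\xi,
\]
and $\|u(t)\|_\infty/\kappa(t)\to|\int u_0|$. Up to constants in front and in the time variable, this rate is optimal if $q=1$ or $p=\infty$. We also determine the optimal rate for all the other exponents, see Theorem~\ref{th:linear}.

\medskip
\noindent{\sc Nash inequalities --}
In \cite{BP} the estimate \eqref{BPest} is derived from a restricted Nash inequality, and the case $p=\infty$ of this implication is left open. It is false, even for convolution semigroups, see Example~\ref{ex:cantor}. The reason is that two different times are involved. The norms with finite $p$ are governed by $T_2(v)$, the inverse of the lowest Dirichlet eigenvalue among sets of measure $v$. The supremum is governed by $T_\infty(v)$, an analytic version of the longest mean exit time from such sets. Decay in $L^\infty$ is equivalent to the Nash inequality together with the finiteness of $T_\infty$ at one point, see Theorem~\ref{th:equiv}.

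\medskip
\noindent{\sc Nonlinear problem --}
Put $T_p=T_2$ for $p<\infty$, and let $\Phi(u)=|u|^{\sigma-1}u$, $\sigma>1$. For every symmetric L\'evy operator, all $1\le q<p\le\infty$ and all $t,M>0$ we prove
\begin{equation}\label{twosided}
\sup_{\|u_0\|_q\le M}\|u(t)\|_p\asymp MV^{-\delta},\qquad
V=\sup\{v>0:\ v^{\frac{\sigma-1}q}T_p(v)\le tM^{\sigma-1}\},
\end{equation}
with constants that depend only on $\sigma,q,p$, see Theorem~\ref{th:nonlinear}. The upper bound holds for every $\Phi$ as in \eqref{filt} and every symmetric submarkovian generator. For radial kernels (nonincreasing if $N=1$) the result is explicit:
\[
T_2(R^N)\asymp T_\infty(R^N)\asymp\Big(\int_\ren\min\{1,|z|^2/R^2\}J(z)\d z\Big)^{-1}.
\]

\medskip
\noindent{\sc Regularizing effect --}
It is asked in \cite{BE} which operators produce bounded solutions of the porous medium equation. Among symmetric submarkovian generators, they are exactly those with $T_\infty(v)<\infty$ for some $v$. For a L\'evy operator this happens if and only if the fundamental solution of \eqref{heat} is not a singular measure at some time, see Theorem~\ref{th:regular}. In the linear equation the threshold is quite different \cite{BP,PLQR}.

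\medskip
\noindent{\sc About the method --}
Moser's iteration needs a gain of integrability that operators of order zero do not have, and the method of \cite{BE} uses the homogeneity of $\Phi$. We work instead with the maximum of the solution over a time interval. We show that its high level sets are small, and then apply an elliptic estimate, see Theorem~\ref{th:key}. The idea that maximal functions in time are subharmonic where they detach from the datum, and so have less energy, is taken from Carneiro and Svaiter \cite{CS}; see also \cite{BES}.

\medskip
\noindent{\sc Organization of the paper --}
Section~\ref{sect:prelim} introduces the solutions and the two times. Section~\ref{sect:nash} contains the estimates valid for a general generator. In Section~\ref{sect:behaviour} we compute the times for integral operators and prove the results described above.

\section{Preliminaries. Problem setting}\label{sect:prelim}

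We consider the problem
\begin{equation}\label{P}
\partial_tu+\lj\Phi(u)=0\quad\text{in }\ren\times(0,\infty),\qquad u(0)=u_0,
\end{equation}
where $\Phi\in C^1(\RR)$ is strictly increasing and $\Phi(0)=0$. The operator $\lj$ is nonnegative and self-adjoint in $L^2(\ren)$, and $P_t=\e^{-t\lj}$ is submarkovian: $0\le f\le1$ implies $0\le P_tf\le1$. Its Dirichlet form is $\E$, with domain $\mathfrak D$, and $\E(f)=\E(f,f)$. We recall from \cite[Chapter 1]{FOT} that $P_t$ contracts every $L^p$, that $\E(F(f))\le\E(f)$ if $F$ is $1$-Lipschitz with $F(0)=0$, and that
\begin{equation}\label{markov}
\E((f-\ell)_+)\le\E(f,(f-\ell)_+),\qquad f\in\mathfrak D,\ \ell\ge0.
\end{equation}
We put $X=L^1(\ren)\cap L^\infty(\ren)$. The constants $c,C>0$ never depend on $t$ or on the datum.

There are two main examples. A \emph{L\'evy operator} is given by a symmetric measure $J\ne0$ on $\ren\setminus\{0\}$ with $\int\min\{1,|z|^2\}J(\mathrm dz)<\infty$, through
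\[
P_tf=\mu_t*f,\qquad\what{\mu_t}=\e^{-tm},\qquad m(\xi)=\int(1-\cos(z\cdot\xi))J(\mathrm dz).
\]
If $J$ has a density we call it a \emph{L\'evy kernel}, and $\lj$ is \eqref{op}. A \emph{rough kernel} is a measurable symmetric $K\ge0$ with $\sup_x\int\min\{1,|x-y|^2\}K(x,y)\d y<\infty$. It defines
\[
\E(f)=\frac12\iint(f(x)-f(y))^2K(x,y)\d x\d y,\qquad\mathfrak D=\{f\in L^2:\E(f)<\infty\}.
\]

\medskip
\noindent{\sc Solutions --}
We use the equation integrated in time.

\begin{definition}
Let $u_0\in X$. A solution of \eqref{P} is a measurable function $u$, with $u(t)$ bounded in $X$, such that for every $t\ge0$
\[
W(t):=\int_0^t\Phi(u(s))\d s\in D(\lj),\qquad u(t)+\lj W(t)=u_0.
\]
\end{definition}

If $\Phi(s)=s$, then $u(t)=P_tu_0$. The existence theory is classical \cite{CP}, but we need a particular approximation. Let $\res_\eps=(I+\eps\lj)^{-1}$ and $\lj_\eps=\lj\res_\eps=(I-\res_\eps)/\eps$. The resolvent is given by a symmetric substochastic kernel $\res_\eps(x,\mathrm dy)$, so $\lj_\eps$ acts pointwise on bounded Borel functions. We have $\lj_\eps1\ge0$, $\int\lj_\eps f\ge0$ for $0\le f\in X$, and
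\begin{equation}\label{touch}
f\ge g\ \text{ and }\ f(x)=g(x)\quad\Longrightarrow\quad\lj_\eps f(x)\le\lj_\eps g(x).
\end{equation}
The associated form satisfies $\E_\eps(f)\le\E(f)$, and
\[
\E_\eps(f,g)=\frac1{2\eps}\iint(f(x)-f(y))(g(x)-g(y))\res_\eps(x,\mathrm dy)\d x+\int fg\,\lj_\eps1.
\]
Let $F,G,H$ be absolutely continuous and vanish at zero, with $F',G'\ge0$ and $F'G'\ge(H')^2$. The Cauchy--Schwarz inequality gives the Stroock--Varopoulos inequality, in the form of \cite[Proposition 4.11]{BP}:
\begin{equation}\label{SV}
\E_\eps(F(f),G(f))\ge\E_\eps(H(f)).
\end{equation}

Let $u^\eps$ solve \eqref{P} with $\lj_\eps$ in place of $\lj$. This is an ordinary differential equation in the Banach space of bounded integrable Borel functions, normed by $\sup|f|+\|f\|_1$. Hence $u^\eps(x,\cdot)$ is $C^1$ and the equation holds at every $x$. For $\eta\in C^1$ convex with $\eta(0)=\eta'(0)=0$,
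\begin{equation}\label{entropy}
\frac{\mathrm d}{\mathrm dt}\int\eta(u^\eps)=-\E_\eps(\Phi(u^\eps),\eta'(u^\eps))\le0.
\end{equation}
So the $L^p$-norms and the integrals $\int(\pm u^\eps-k)_+$, $k\ge0$, are nonincreasing. In particular we may take $\Phi$ globally Lipschitz in the construction, and $u^\eps$ exists for all times.

\begin{lemma}\label{lem:exist}
Problem \eqref{P} has a unique solution, and $u^\eps(t)\rightharpoonup u(t)$ in $L^2$ for every $t$. The $L^p$-norms of $u$ are nonincreasing, and two solutions satisfy $\int(u(t)-\tilde u(t))_+\le\int(u_0-\tilde u_0)_+$.
\end{lemma}

\begin{proof}
Put $w^\eps=\Phi(u^\eps)$, $W^\eps=\int_0^tw^\eps$ and $Q=\ren\times(0,t)$. By \eqref{entropy} with $\eta'=\Phi$,
\begin{equation}\label{energy}
\int_0^\infty\E_\eps(w^\eps)\d s\le\int_\ren\int_0^{u_0}\Phi(s)\d s\d x.
\end{equation}
As $\|f-\res_\eps f\|_2^2\le\eps\E_\eps(f)$, we get $w^\eps-\res_\eps w^\eps\to0$ in $L^2(Q)$. The function $Y=\res_\eps W^\eps-\res_{\eps'}W^{\eps'}$ satisfies $u^\eps-u^{\eps'}=-\lj Y$, whence
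\[
\iint_Q(u^\eps-u^{\eps'})\partial_tY=-\tfrac12\E(Y(t))\le0.
\]
Therefore $\iint_Q(u^\eps-u^{\eps'})(w^\eps-w^{\eps'})\to0$. Since $\Phi$ is strictly increasing, $u^\eps$ is Cauchy in measure, and also in $L^2(Q)$ because it is bounded in $X$. Thus $\res_\eps W^\eps(t)$ converges in $L^2$ to some $W(t)$ for every $t$, while $\lj\res_\eps W^\eps(t)=u_0-u^\eps(t)$ stays bounded. It follows that $W(t)\in D(\lj)$ and $u^\eps(t)\rightharpoonup u_0-\lj W(t)$, which is a solution. The same computation with $Y=W-\tilde W$ gives uniqueness. Finally, by \eqref{touch},
\[
\frac{\mathrm d}{\mathrm dt}\int(u^\eps-\tilde u^\eps)_+=-\int_{\{w^\eps>\tilde w^\eps\}}\lj_\eps(w^\eps-\tilde w^\eps)\le-\int\lj_\eps(w^\eps-\tilde w^\eps)_+\le0.
\]
The bounds pass to the weak limit by convexity, and by uniqueness the solution can be restarted at any time.
\end{proof}

For $u_0\in L^1$ the solution is defined as the $L^1$-limit of the solutions with truncated data. Our upper bounds extend to it by Fatou's lemma, so we prove them for $u_0\in X$.

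\medskip
\noindent{\sc Two characteristic times --}
Both depend only on the linear operator.

\begin{definition}
Let $v>0$. We denote by $T_2(v)$ the least $\tau\le\infty$ such that
\[
\|f\|_2^2\le\tau\E(f)\quad\text{whenever }f\in\mathfrak D,\ |\{f\ne0\}|\le v.
\]
We denote by $T_\infty(v)$ the least $\tau\le\infty$ such that
\[
f\le\ell+\tau\quad\text{whenever }f\in D(\lj)\cap X,\ \ell\ge0,\ \lj f\le1,\ |\{f>\ell\}|\le v.
\]
For $1<p<\infty$ we put $T_p=T_2$.
\end{definition}

These functions are nondecreasing, and $T_2>0$, as one sees by testing with $(P_t\one_B-1/2)_+$. The mean exit time from a set $B$ formally solves $\lj f=1$ in $B$, $f=0$ outside. This explains the name we give to $T_\infty$, but no probability will be used. As in \cite{G}, the inequality $f^2\le(|f|-\ell)_+^2+2\ell|f|$ with $\ell=\|f\|_1/v$ gives
\begin{equation}\label{superP}
\|f\|_2^2\le T_2(v)\E(f)+2\|f\|_1^2/v,\qquad f\in\mathfrak D\cap L^1.
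\end{equation}

\begin{lemma}\label{lem:transfer}
Let $0\le z\in X$ with $|\{z>0\}|\le v$, and put $\tau=2T_\infty(2v)+2\eps$.
\begin{itemize}
\item[(i)] If $\lj_\eps z\le b$, with $b>0$, then $z\le\tau b$.
\item[(ii)] $\|z\|_2^2\le\tau\E_\eps(z)$.
\item[(iii)] $\|z\|_2^2\le(2T_2(4v)+4\eps)\E_\eps(z)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $y=\res_\eps z$. For (i) let $b=1$. Then $\lj y\le1$ and $z\le y+\eps$. Since $\int y\le v\|z\|_\infty$, the set $\{y>\|z\|_\infty/2\}$ has measure at most $2v$. So $\|z\|_\infty\le\|z\|_\infty/2+T_\infty(2v)+\eps$.

For (ii) let $B=\{z>0\}$ and $\lambda>0$. The operator $S=(\lambda+\one_B\lj_\eps\one_B)^{-1}$ in $L^2(B)$ is symmetric, and it preserves positivity and boundedness by its Neumann series. The function $S\one_B$, extended by zero, satisfies $\lj_\eps S\one_B\le1$ in $\ren$. By (i), $S\one_B\le\tau$, and Schur's test gives $\|S\|_{2\to2}\le\tau$. Let $\lambda\to0$.

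For (iii), the spectral theorem gives $\E(y)\le\E_\eps(z)$ and $\|z\|_2^2\le\|y\|_2^2+2\eps\E_\eps(z)$. Apply \eqref{superP} to $y$ with $4v$ in place of $v$, and use $\|y\|_1^2\le v\|z\|_2^2$.
\end{proof}

\section{Nash inequalities and exit times}\label{sect:nash}

In this section $\lj$ is any operator as in Section~\ref{sect:prelim}. The estimate $\|P_t\|_{1\to\infty}\le Ct^{-d}$ for all $t>0$ is equivalent to a Nash inequality \cite{N,CKS}. Its restricted version
\begin{equation}\label{nash}
\E(f)\ge c\|f\|_2^2\min\big\{1,(\|f\|_2/\|f\|_1)^{2/d}\big\},\qquad0\ne f\in\mathfrak D\cap L^1,
\end{equation}
gives decay for large times when $p<\infty$, see \cite[Theorem 3.2]{BP}. In order to reach $p=\infty$ we first compare the two times. Part (ii) below is one step of Stampacchia's truncation method \cite{St}.

\begin{proposition}\label{pro:times}
For every $v>0$:
\begin{itemize}
\item[(i)] $T_2(v)\le2T_\infty(2v)$.
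\item[(ii)] $T_\infty(v)\le T_\infty(v/4)+2T_2(v)$.
\item[(iii)] If $P_t\one_B\le1-\eta$ for some $t,\eta>0$ and all $|B|\le v$, then $T_\infty(v)\le t/\eta$.
\end{itemize}
\end{proposition}

\begin{proof}
For (i) apply Lemma~\ref{lem:transfer}(ii) to $\min\{|f|,n\}$ and let $\eps\to0$, $n\to\infty$. Let now $f,\ell$ be as in the definition of $T_\infty(v)$, and $y=(f-\ell)_+$. By \eqref{markov},
\[
\|y\|_2^2\le T_2(v)\int y\,\lj f\le T_2(v)\sqrt v\,\|y\|_2.
\]
Hence $|\{f>\ell+2T_2(v)\}|\le v/4$, which proves (ii). For (iii) write $f=P_tf+\int_0^tP_s\lj f\d s$ to get $\|y\|_\infty\le(1-\eta)\|y\|_\infty+t$.
\end{proof}

The next theorem is our main tool. Only two increments of $\Phi$ enter in it.

\begin{theorem}\label{th:key}
Let $k,a,v>0$ and $1\le q<\infty$. Assume that
\[
\Phi(2k)-\Phi(k)\ge ak,\qquad\Phi(4k)-\Phi(3k)\ge ak.
\]
If $u_0\le8k$ and $\|u_0\|_q\le kv^{1/q}$, then $u(t)\le4k$ for every $t>22\,T_\infty(34v)/a$.
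\end{theorem}

\begin{proof}
Put $\tau=2T_\infty(34v)+2\eps$, which we may assume finite. By Lemma~\ref{lem:exist} it suffices to show that $u^\eps(t_2)\le4k$ for some $t_2\le11\tau/a$. We drop the index $\eps$ from $u$, $\lj$ and $\E$, and write $w=\Phi(u)$. At all times $u\le8k$ and $|\{u>k\}|\le v$. We will use two consequences of \eqref{touch}, for a bounded function $z\ge0$. First, $\lj z\le0$ where $z=0$. Second, for $\ell\ge0$,
\begin{equation}\label{touch2}
z\ge w(s)-\ell\ \text{ with equality at }x\quad\Longrightarrow\quad\lj z(x)\le-\partial_tu(x,s).
\end{equation}

\smallskip
\noindent\emph{Step 1: choice of a time.} Let $b=\Phi(2k)-\Phi(k)$ and
\[
\phi=F(u)=b^{-1}\min\{(w-\Phi(k))_+,b\},\qquad\psi=G(u)=(w-\Phi(2k))_+.
\]
By \eqref{SV}, $\E(w,\phi)\ge b\E(\phi)$ and $\E(w,\psi)\ge\E(\psi)$. Since $\int_\ren\int_0^{u_0}F\le7kv$, identity \eqref{entropy} gives $\int_0^\infty\E(\phi)\d t\le7v/a$. The quantity $Y(t)=\int_\ren\int_0^{u(t)}G$ satisfies, by Lemma~\ref{lem:transfer}(ii),
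\[
Y\le6k\int\psi\le6k\sqrt{v\tau\E(\psi)},\qquad Y'\le-\E(\psi)\le-\frac{Y^2}{36k^2v\tau}.
\]
Thus $\int_{\tau/a}^\infty\E(\psi)\d t\le Y(\tau/a)\le36ak^2v$, and so $\int_{\tau/a}^\infty\sqrt{\E(\phi)\E(\psi)}\d t\le16kv$. Put $\theta=5\tau/a$. There is $t_1\in[\tau/a,6\tau/a]$ such that $\phi_1=\phi(t_1)$ and $\psi_1=\psi(t_1)$ satisfy
\begin{equation}\label{goodtime}
\theta\sqrt{\E(\phi_1)\E(\psi_1)}\le16kv.
\end{equation}
Let $t_2=t_1+\theta$.

\smallskip
\noindent\emph{Step 2: a maximal inequality.} We claim that
\begin{equation}\label{maximal}
B=\Big\{x:\max_{t_1\le s\le t_2}u(x,s)>3k\Big\}\quad\text{satisfies}\quad|B|\le17v.
\end{equation}
For $t_1\le t\le t_2$ define
\[
\bar u(x,t)=\max_{t_1\le s\le t}(u(x,s)-2k)_+,\qquad\bar\psi(x,t)=\max_{t_1\le s\le t}\psi(x,s).
\]
These functions are Lipschitz in $t$. They are bounded in $X$, because $\partial_tu$ is. The two maxima are attained at the same times.

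Suppose that $\bar\psi(x,t)>\psi_1(x)$. Then the maximum is attained at some $s\in(t_1,t]$, where $\partial_tu(x,s)\ge0$, and \eqref{touch2} gives $\lj\bar\psi(x,t)\le0$. Hence $\E(\bar\psi,\bar\psi-\psi_1)\le0$, and therefore
\begin{equation}\label{energymax}
\E(\bar\psi(t))\le\E(\psi_1).
\end{equation}

Now fix $x$ with $\psi_1(x)=0$. Then $\lj\bar\psi(x,t)\le0$ for all $t$, whether $\bar\psi(x,t)$ vanishes or not. If $\partial_t\bar u(x,t)$ exists and is positive at some $t\in(t_1,t_2)$, then $\bar u(x,\cdot)$ touches $u(x,\cdot)-2k$ from above at $t$. In this case $\partial_t\bar u=\partial_tu$, and \eqref{touch2} applies with $s=t$. Consequently
\[
\partial_t\bar u(x,t)+\lj\bar\psi(x,t)\le0\quad\text{for a.e. }t,\qquad\bar u(x,t_1)=0.
\]
We multiply by $1-\phi_1$, which is nonnegative and vanishes where $\psi_1>0$, and integrate. Using $\int\lj\bar\psi\ge0$, \eqref{energymax} and \eqref{goodtime}, we get
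\[
\int(1-\phi_1)\bar u(t_2)\le\int_{t_1}^{t_2}\E(\bar\psi(t),\phi_1)\d t\le16kv.
\]
The integrand on the left exceeds $k$ on $B\setminus\{u(t_1)>k\}$. This proves \eqref{maximal}.

\smallskip
\noindent\emph{Step 3: the elliptic estimate.} We now take maxima over later times:
\[
\underline u(x,t)=\max_{t\le s\le t_2}(u(x,s)-3k)_+,\qquad z(x,t)=\max_{t\le s\le t_2}(w(x,s)-\Phi(3k))_+.
\]
Both are Lipschitz and nonincreasing in $t$. We check that $\partial_t\underline u+\lj z\le0$ for every $x$ and a.e.\ $t\in(t_1,t_2)$. If $z(x,t)=0$, both terms are nonpositive. The same holds, by \eqref{touch2}, if the maximum is positive and attained at some $s>t$, since then $\partial_tu(x,s)\ge0$. If it is positive and attained at $s=t$, then $\partial_t\underline u=\partial_tu$ and we use \eqref{touch2} again.

Thus $Z=\int_{t_1}^{t_2}z\d t$ satisfies $\lj Z\le\underline u(t_1)\le5k$, and it vanishes outside $B$. By \eqref{maximal} and Lemma~\ref{lem:transfer}(i),
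\[
\theta z(t_2)\le Z\le5k\tau=\theta ak.
\]
So $w(t_2)\le\Phi(3k)+ak\le\Phi(4k)$.
\end{proof}

In the opposite direction, the supremum may need a time of order $T_\infty$ to go down.

\begin{proposition}\label{pro:lower}
If $T_\infty(v)>\tau>0$, there is a set $B$ with $|B|\le v$ such that, for every $k>0$, the solution with $u_0=k\one_B$ satisfies
\[
\|u(t)\|_\infty\ge k-t\Phi(k)/\tau,\qquad t>0.
\]
\end{proposition}

\begin{proof}
Take $f,\ell$ as in the definition of $T_\infty(v)$ with $\operatorname{ess\,sup}f>\ell+\tau$, and let $B=\{f>\ell\}$. Suppose that $0<b<k-\|u(t)\|_\infty$, and put $g=bf-W(t)$. In $B$ we have $\lj g\le b-k+u(t)<0$. Since $W\ge0$, the set $\{g>b\ell\}$ is contained in $B$. But $\int(g-b\ell)_+\lj g\ge0$ by \eqref{markov}, so $g\le b\ell$. Hence $b\tau\le\|W(t)\|_\infty\le t\Phi(k)$.
\end{proof}

We now assume that
\begin{equation}\label{H}
\Phi'(s)\ge|s|^{\sigma-1},\qquad\sigma\ge1.
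\end{equation}
A constant factor in \eqref{H} is removed by scaling time. For a bounded datum, \eqref{H} is needed only for $|s|\le\|u_0\|_\infty$. Observe that $-u$ solves an equation of the same type.

\begin{lemma}\label{lem:halving}
Assume \eqref{H}. Let $1\le q<p\le\infty$, $\|u_0\|_q\le M$, $v>0$ and $k=Mv^{-1/q}$. If $\|u_0\|_p\le8Mv^{-\delta}$, then
\[
\|u(t)\|_p\le4Mv^{-\delta}\quad\text{for }t>C_p\,k^{1-\sigma}T_p(34v).
\]
\end{lemma}

\begin{proof}
For $p=\infty$ apply Theorem~\ref{th:key} to $\pm u$ with $a=k^{\sigma-1}$. Next let $1<r<\infty$ and $y=(\pm u^\eps-k)_+$, so that $|\{y>0\}|\le v$. By \eqref{entropy} and \eqref{SV},
\[
\frac{\mathrm d}{\mathrm dt}\int y^r\le-\frac{4(r-1)}rk^{\sigma-1}\E_\eps(y^{r/2}).
\]
We use Lemma~\ref{lem:transfer}(iii) and let $\eps\to0$. Without any condition on $\|u_0\|_p$, this gives
\begin{equation}\label{levels}
\int(|u(t)|-k)_+^r\le\exp\Big(-\frac{2(r-1)}r\,\frac{k^{\sigma-1}t}{T_2(4v)}\Big)\int(|u_0|-k)_+^r.
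\end{equation}
For $p<\infty$ take $r=p$ and note that $\|\min\{|u(t)|,k\}\|_p\le k^{1-q/p}M^{q/p}=Mv^{-\delta}$.
\end{proof}

\begin{theorem}\label{th:upper}
Assume \eqref{H}, and let $1\le q<p\le\infty$, $\|u_0\|_q\le M$ and $t>0$.
\begin{itemize}
\item[(i)] If $\sigma>1$, then $\|u(t)\|_p\le CMV^{-\delta}$, where $V$ is given in \eqref{twosided}, $\sup\emptyset=0$, and $C=C(\sigma,q,p)$.
\item[(ii)] If $T_p(v)\le C(1+v)^{1/d}$ for some $d>0$ and all $v>0$, then
\begin{equation}\label{power}
\|u(t)\|_p\le Ct^{-\varrho}M^{1-(\sigma-1)\varrho}+
\begin{cases}
C\e^{-ct}\|u_0\|_p,&\sigma=1,\\[1mm]
Ct^{-\frac{1-q/p}{\sigma-1}}M^{q/p},&\sigma>1,
\end{cases}
\end{equation}
where $\varrho=\dfrac{d(1-q/p)}{q+d(\sigma-1)}$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $v_j=2^{-j/\delta}v$ and suppose that $\|u_0\|_p\le2^{n+2}Mv^{-\delta}$. We apply Lemma~\ref{lem:halving} successively with $v_{n-1},\dots,v_0$ and obtain
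\begin{equation}\label{iter}
\|u(t)\|_p\le4Mv^{-\delta}\quad\text{for }t>C_pM^{1-\sigma}\sum_{j=0}^{n-1}v_j^{\frac{\sigma-1}q}T_p(34v_j).
\end{equation}
If $\sigma>1$, this time is at most $C_1M^{1-\sigma}v^{(\sigma-1)/q}T_p(34v)$ for every $n$. Fix $\eta\le1/34$ with $C_1\eta^{(\sigma-1)/q}<1$. Then \eqref{iter} applies to every $v<\eta V$, which proves (i). Under the hypothesis of (ii),
\[
V\ge c\min\big\{(tM^{\sigma-1})^{\varrho/\delta},\,(tM^{\sigma-1})^{q/(\sigma-1)}\big\},
\]
and \eqref{power} follows for $\sigma>1$.

If $\sigma=1$, the time in \eqref{iter} is at most $C_2(n+v^{1/d})$. Put $s=t/(3C_2)$ and $n=\lfloor s\rfloor$, and define $v\le s^d$ by $4Mv^{-\delta}=\max\{4Ms^{-d\delta},2^{-n}\|u_0\|_p\}$. Then \eqref{iter} applies and gives \eqref{power}.
\end{proof}

We can now say exactly what has to be added to the Nash inequality.

\begin{theorem}\label{th:equiv}
Let $d>0$. The following statements are equivalent.
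\begin{itemize}
\item[(a)] Inequality \eqref{nash} holds, and $T_\infty(v_0)<\infty$ for some $v_0>0$.
\item[(b)] $T_\infty(v)\le C(1+v)^{1/d}$ for all $v>0$.
\item[(c)] Estimate \eqref{power} holds for all $\sigma\ge1$, all $\Phi$ satisfying \eqref{H} and all $1\le q<p\le\infty$.
\item[(d)] $\|P_tf\|_\infty\le Ct^{-d}\|f\|_1+C\e^{-ct}\|f\|_\infty$ for all $f\in X$ and $t>0$.
\end{itemize}
\end{theorem}

\begin{proof}
Inequality \eqref{nash} is equivalent to $T_2(v)\le C(1+v)^{1/d}$. In one direction use $\|f\|_1^2\le v\|f\|_2^2$, and in the other use \eqref{superP} with $v=4\|f\|_1^2/\|f\|_2^2$. So (b) implies (a) by Proposition~\ref{pro:times}(i). If (a) holds, we apply Proposition~\ref{pro:times}(ii) $n\le C\log(2+v)$ times, until $4^{-n}v\le v_0$. This gives $T_\infty(v)\le T_\infty(v_0)+C(n+v^{1/d})$, hence (b).

Statement (b) bounds both times, so it implies (c) by Theorem~\ref{th:upper}, and (d) is a case of (c). Finally, (d) gives $P_t\one_B\le1/2$ for $|B|\le v$ and $t=C(1+v)^{1/d}$. Then (b) follows from Proposition~\ref{pro:times}(iii).
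\end{proof}

\section{Behaviour of the solutions}\label{sect:behaviour}

\subsection{Estimates of the two times}

We begin with two simple upper bounds. The first is Nash's Fourier argument \cite{N}. The second is in the spirit of \cite{SVal}.

\begin{lemma}\label{lem:bounds}
{\rm(i)} For a L\'evy operator, $|\{m<s\}|\le(2\pi)^N/(2v)$ implies $T_2(v)\le2/s$.

{\rm(ii)} For a rough kernel $K(x,y)\ge J(x-y)$ we have $T_\infty(v)\le1/\lambda$, where $\lambda=\inf_{|B|\le v}\int_{\ren\setminus B}J$.
\end{lemma}

\begin{proof}
Part (i) follows from $\|f\|_2^2\le(2\pi)^{-N}|\{m<s\}|\,\|f\|_1^2+\E(f)/s$. For (ii) let $f,\ell$ be as in the definition of $T_\infty(v)$, $B=\{f>\ell\}$ and $\zeta=(f-\ell-1/\lambda)_+$. Then
\[
\int\zeta\ge\E(f,\zeta)\ge\int_B\int_{\ren\setminus B}(f(x)-f(y))\zeta(x)K(x,y)\d y\d x\ge\lambda\int(f-\ell)\zeta.
\]
This says that $\int\zeta^2\le0$.
\end{proof}

For a L\'evy operator put
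\[
h(R)=\int\min\{1,|z|^2/R^2\}J(\mathrm dz).
\]
This function is continuous and nonincreasing, it tends to zero at infinity, and $R^2h(R)$ is nondecreasing. Testing with $\varphi(x/R)$, where $\varphi$ is Lipschitz and supported in a ball of measure one, we get
\begin{equation}\label{T2lower}
T_2(R^N)\ge c/h(R).
\end{equation}
We say that $J$ is \emph{radial} if $N\ge2$ and it is invariant under rotations, or if $N=1$ and it has a density which is nonincreasing in $|z|$. In this case \eqref{T2lower} is sharp for both times. The estimate of $m$ below is known, cf.~\cite{BGR}.

\begin{proposition}\label{pro:radial}
If $J$ is radial, then $m(\xi)\asymp h(1/|\xi|)$ and
\[
T_2(R^N)\asymp T_\infty(R^N)\asymp1/h(R),\qquad R>0,
\]
with constants that depend only on $N$.
\end{proposition}

\begin{proof}
The measure $J$ is a superposition of uniform distributions on spheres of radius $r$, or on intervals $(-r,r)$ if $N=1$. For each of them both $m(\xi)$ and $h(1/|\xi|)$ are comparable to $\min\{1,r^2|\xi|^2\}$. This proves the first claim.

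By \eqref{T2lower}, Proposition~\ref{pro:times}(i) and the monotonicity properties of $h$, it remains to show that $T_\infty(v_0R^N)\le C/h(R)$ for some $v_0=v_0(N)$. Scaling space and time, we may take $R=h(R)=1$. For $|\xi|=1$,
\[
c\le1-\e^{-m(\xi)}=\int(1-\cos(x\cdot\xi))\mu_1(\mathrm dx)\le\rho^2/2+2\mu_1(\{|x|>\rho\}).
\]
So, for some $\rho=\rho(N)$, the restriction $\beta$ of $\mu_1$ to $\{|x|>\rho\}$ has mass at least $c$.

If $N\ge2$, then $\beta$ is a superposition of uniform distributions on spheres of radius larger than $\rho$. Hence $|\what\beta(\xi)|\le C(1+|\xi|)^{-(N-1)/2}$ and $\what\beta^{\,5}$ is integrable. If $N=1$, then away from the origin $\mu_1$ has a density which is nonincreasing in $|x|$, see \cite{W}, so the density of $\beta$ is at most $1/(2\rho)$. In both cases the measure $\beta^{*5}\le\mu_5$ has mass at least $c^5$ and density at most $C$. Therefore $\mu_5(B)\le1-c^5+C|B|$ for every $B$, and we conclude by Proposition~\ref{pro:times}(iii).
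\end{proof}

For the lower bounds with finite $p$ we need almost extremal functions for $T_2$ that look like characteristic functions. We use the dyadic truncation of \cite{BCLS}.

\begin{lemma}\label{lem:flat}
Let $\lj$ be a L\'evy operator and $0<\tau<T_2(v)$. There is $g\in\mathfrak D$ with
\[
0\le g\le1,\qquad|\{g>0\}|\le v,\qquad|\{g=1\}|\ge v/80,\qquad\E(g)\le20v/\tau.
\]
\end{lemma}

\begin{proof}
Take $f\ge0$ with $|\{f>0\}|\le v$ and $\tau\E(f)<\|f\|_2^2$. For $j\in\mathbb Z$ let $a_j=|\{f>2^j\}|$ and $g_j=\min\{(2^{-j}f-1)_+,1\}$. We have $f=\sum2^jg_j$, and the increments of all the terms have the same sign, so $\sum4^j\E(g_j)\le\E(f)$. Also $\|f\|_2^2\le4\sum4^ja_j<\infty$. Hence
\[
\sum4^j(\tau\E(g_j)+a_j)<5\sum4^ja_j=20\sum4^ja_{j+1},
\]
and $\tau\E(g_j)+a_j<20a_{j+1}$ for some $j$. Let $g$ be the maximum of $n=\lfloor v/a_j\rfloor\ge v/(2a_j)$ translates of $g_j$. If they are far enough apart, $|\{g=1\}|\ge na_{j+1}/2\ge v/80$. Finally, $\E(g)\le n\E(g_j)\le20v/\tau$.
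\end{proof}

\subsection{Regularizing effect}

The value of $T_\infty$ near $v=0$ decides whether solutions become bounded.

\begin{theorem}\label{th:regular}
Let $\lj$ be any operator as in Section~{\rm\ref{sect:prelim}}.
\begin{itemize}
\item[(i)] If $T_\infty(v)<\infty$ for some $v$, and \eqref{H} holds with $\sigma>1$, then every solution with $u_0\in L^1$ is bounded for $t>0$.
\item[(ii)] If $T_\infty\equiv\infty$, then for every $\Phi$ there is $u_0\in\bigcap_{p<\infty}L^p$ whose solution is unbounded at all times. There is also $u_0\in X$ with $\|u(t)\|_\infty=1$ for all $t$.
\item[(iii)] For a L\'evy operator, $T_\infty(v)<\infty$ for some $v$ if and only if $\mu_t$ is not singular for some $t>0$. Moreover, $T_2(v)<\infty$ for some $v$ if and only if $\liminf_{|\xi|\to\infty}m(\xi)>0$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) is Theorem~\ref{th:upper}(i), since $V>0$. For (ii) let $B_n$ be given by Proposition~\ref{pro:lower} with $v=2^{-n}$ and $\tau=n\Phi(n)$. By comparison, the data $\sup_nn\one_{B_n}$ and $\sup_n\one_{B_n}$ have the required properties.

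We turn to (iii). If $\mu_t$ is not singular, it dominates a bounded function $\omega\ge0$ of positive integral. Then $\mu_t(B)\le1-\|\omega\|_1+\|\omega\|_\infty|B|$, and Proposition~\ref{pro:times}(iii) applies. Conversely, let $T_\infty(v)<\infty$ and $t>22T_\infty(v)$. Theorem~\ref{th:key} with $\Phi(s)=s$, $k=1/8$ and $q=1$ gives $\mu_t*\one_B\le1/2$ a.e.\ whenever $|B|\le v/272$. If $\mu_t$ were singular, we could choose such a $B$ open with $\mu_t(B)=1$. The function $\mu_t*\one_B$ would be lower semicontinuous and equal to $1$ at the origin, a contradiction.

If $\liminf m>0$, then $T_2(v)<\infty$ for small $v$ by Lemma~\ref{lem:bounds}(i). Suppose now that $T_2(v)<\infty$ and that $m(\xi_j)\to0$ with $|\xi_j|\to\infty$. Take a real $\varphi$ with $\what\varphi\in C_c^\infty$, and use the Fej\'er kernel, which is nonnegative, to define
\[
f_j(x)=\varphi(x)\sum_{|l|<n}\Big(1-\frac{|l|}n\Big)\e^{il\xi_j\cdot x},\qquad A_n=\sum_{|l|<n}\Big(1-\frac{|l|}n\Big)^2.
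\]
For large $j$ the terms have disjoint spectra, so $\|f_j\|_2^2=A_n\|\varphi\|_2^2$. Since $\sqrt m$ is subadditive, $\limsup_j\E(f_j)\le2A_n\E(\varphi)$. By the Riemann--Lebesgue lemma, $\|f_j\|_1\to\|\varphi\|_1$. Letting $j\to\infty$ and then $n\to\infty$ in \eqref{superP}, we find $\|\varphi\|_2^2\le2T_2(v)\E(\varphi)$. This fails if $\what\varphi$ is supported close to the origin.
\end{proof}

The measures $\mu_t$ are not singular when $J$ dominates a bounded integrable function $J_0\not\equiv0$, as the Poisson series for $J_0$ shows. So (i) covers every L\'evy kernel. However, the two conditions in (iii) are not equivalent.

\begin{example}\label{ex:cantor}
Let $\gamma$ be the product of $N$ copies of the Cantor measure, that is, of the law of $\sum_{j\ge1}\pm3^{-j}$ with independent fair signs. Then $\what\gamma(\xi)=\prod_{i,j}\cos(3^{-j}\xi_i)$. If some $|\xi_i|\ge1$, one of the arguments has modulus in $[1/3,1)$, so $|\what\gamma(\xi)|\le\cos(1/3)$. Together with the behaviour near zero, this gives $1-\what\gamma\asymp\min\{1,|\xi|^2\}$.

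Every power $\gamma^{*n}$ is singular. Indeed, its first marginal is a convergent infinite convolution of discrete measures, so it is either singular or absolutely continuous by the Jessen--Wintner theorem \cite{JW}. The second option is excluded because $|\what\gamma(3^l\pi,0,\dots,0)|$ is a positive number independent of $l\ge0$.

Given $0<\alpha\le2$, write $1-(1-s)^{\alpha/2}=\sum_{n\ge1}b_ns^n$, where $b_n\ge0$ and $\sum b_n=1$. Put $J=\sum b_n\gamma^{*n}$. Then
\[
m=(1-\what\gamma)^{\alpha/2}\asymp\min\{1,|\xi|^\alpha\},
\]
and each $\mu_t$ is singular, being a series in the powers of $\gamma$. By Lemma~\ref{lem:bounds}(i), inequality \eqref{nash} holds with $d=N/\alpha$, and \eqref{power} holds for every finite $p$. Nevertheless, by Theorem~\ref{th:regular}, there is $f\in X$ with $\|P_tf\|_\infty=1$ for all $t$.
\end{example}

\begin{remark}
The proof that $\|u(t)\|_\infty\to0$ in \cite[Theorem 4.9]{BP} uses only the decay in $L^2$ and the symmetry of the semigroup. The example shows that these are not enough. The statement itself is true, by Theorem~\ref{th:rough} below. For weighted porous medium equations, a similar gap between finite $p$ and $p=\infty$ is discussed in \cite{GMP}.
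\end{remark}

\subsection{Long-time behaviour}

Our first result extends Theorems 4.8--4.10 of \cite{BP} to all exponents and to rough kernels.

\begin{theorem}\label{th:rough}
Let $\lj$ be given by a rough kernel $K(x,y)\ge J(x-y)$, where $J$ is a L\'evy kernel whose multiplier satisfies
\begin{equation}\label{sublevel}
|\{m<s\}|\le Cs^d\quad\text{for small }s>0.
\end{equation}
Then \eqref{power} holds for every $\Phi$ satisfying \eqref{H}, all $1\le q<p\le\infty$ and all $t>0$. Condition \eqref{sublevel} is always true with $d=N/2$. It is true with $d=N/\alpha$ if $J(z)\ge c|z|^{-N-\alpha}$ for large $|z|$, where $0<\alpha\le2$.
\end{theorem}

\begin{proof}
The form of $K$ dominates that of $J$, so $T_2(v)\le C(1+v)^{1/d}$ by Lemma~\ref{lem:bounds}(i). This is \eqref{nash}. Choose $J_0\le J$ even, nonnegative, bounded, compactly supported and not zero. In Lemma~\ref{lem:bounds}(ii) we have $\lambda\ge\|J_0\|_1-v\|J_0\|_\infty>0$ for small $v$. Now apply Theorem~\ref{th:equiv}.

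The multiplier of $J_0$ is continuous and positive for $\xi\ne0$. By Taylor's formula and the Riemann--Lebesgue lemma it is at least $c\min\{1,|\xi|^2\}$, and hence so is $m$. Under the hypothesis on the tail, integration over $1<|z||\xi|<2$ gives $m(\xi)\ge c|\xi|^\alpha$ for small $\xi$.
\end{proof}

The last term of \eqref{power} is absorbed by the first one when $t\ge C\log_+(\|u_0\|_p/M)$ if $\sigma=1$, and when $t\ge M^{1-\sigma}$ if $\sigma>1$. In particular \eqref{BPest} holds for $p=\infty$.

We next remove every hypothesis on the size of $J$ in the linear equation. Besides the function $\kappa$ of the Introduction, we need
\[
\kappa_0(t)=\sup_{v\ge1}v^{-1}\e^{-t/T_2(v)}.
\]
Both decay more slowly than any exponential, because $m$ is continuous with $m(0)=0$, and because of \eqref{T2lower}.

\begin{theorem}\label{th:linear}
Let $\lj$ be given by any L\'evy kernel, or more generally let it be a L\'evy operator such that some $\mu_t$ is not singular. Let $1\le q<p\le\infty$.
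\begin{itemize}
\item[(i)] There are $C,c$, independent of $p$ and $q$, such that for all $f\in X$ and $t>0$
\[
\|P_tf\|_p\le\kappa(t)^\delta\|f\|_q+C\e^{-ct}\|f\|_p.
\]
Moreover, $\lim_{t\to\infty}\|P_tf\|_\infty/\kappa(t)=|\int f|$.
\item[(ii)] If $1<q<p<\infty$, then $\|P_tf\|_p\le C\kappa_0(ct)^\delta\|f\|_q+\e^{-ct}\|f\|_p$.
\item[(iii)] These rates are optimal. Assume that $\|P_tf\|_p\le\rho(t)\|f\|_q+C\e^{-ct}\|f\|_p$ for all $f\in X$ and $t>0$. Then $\rho(t)\ge c'\kappa_0(C't)^\delta$ for large $t$. If $q=1$ or $p=\infty$, then also $\rho(t)\ge c'\kappa(C't)^\delta$ for large $t$.
\end{itemize}
\end{theorem}

The proof of (i) is a Banach algebra argument in the tradition of Wiener and Pitt \cite{WP}. The limit is akin to the ratio limit theorems for random walks \cite{Sto}.

\begin{proof}
(i) Let $\mu_s$ be not singular. Then $m(\xi)>0$ for $\xi\ne0$, since otherwise $\mu_s$ would be carried by the null set $\{x\cdot\xi\in2\pi\mathbb Z\}$. Take $\chi,\varphi$ whose Fourier transforms are even, smooth, supported in $\{|\xi|<1\}$ and with values in $[0,1]$. We require $\what\chi(0)=1$ and $\what\varphi=1$ on the support of $\what\chi$. Put $\Gamma_t=\mu_t*\varphi$ and $\beta=\mu_s-\mu_s*\chi$.

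A character of the convolution algebra of finite measures either is the Fourier transform at some point $\xi$, or vanishes on $L^1$. In the first case its value at $\beta$ is $\e^{-sm(\xi)}(1-\what\chi(\xi))\in[0,1)$. In the second case its modulus at $\beta$ is at most the mass of the singular part of $\mu_s$, which is less than one. The spectral radius is attained at a character, so that of $\beta$ is less than one. Taking Fourier transforms we see that $\mu_{ns}-\Gamma_{ns}=\beta^{*n}-\beta^{*n}*\varphi$. Hence, in total variation,
\begin{equation}\label{TV}
\|\mu_t-\Gamma_t\|\le C\e^{-ct},\qquad t>0.
\end{equation}
As $|\Gamma_t|\le\kappa(t)$, the measure $\omega_t=\min\{\mu_t,\kappa(t)\d x\}$ satisfies $\|\mu_t-\omega_t\|\le C\e^{-ct}$. Its density has $\|\omega_t\|_1\le1$ and $\|\omega_t\|_\infty\le\kappa(t)$, and Young's inequality gives the estimate.

The probability densities $(2\pi)^{-N}\kappa(t)^{-1}\e^{-tm}\one_{\{|\xi|<1\}}$ concentrate at the origin as $t\to\infty$. By Fourier inversion,
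\[
\|\Gamma_t*f\|_\infty\le(|\what f(0)|+o(1))\kappa(t),\qquad\Gamma_t*f(0)=(\what f(0)+o(1))\kappa(t).
\]
The limit follows from \eqref{TV}.

\smallskip
(ii) By (i) and Proposition~\ref{pro:times}, $T_2(v)$ is finite for every $v$. Let $M=\|f\|_q$, and for $k>0$ put $v=4(M/k)^q$. Inequality \eqref{levels} with $r=q$ and $\sigma=1$ reads
\[
\int(|P_tf|-k)_+^q\le\e^{-c_1t/T_2(v)}\int(|f|-k)_+^q.
\]
We multiply by $k^{p-q-1}$ and integrate in $k$, using that $\int_0^\infty k^{p-q-1}(a-k)_+^q\d k$ is a constant multiple of $a^p$. The levels with $v\le1$ contribute at most $\e^{-c_1t/T_2(1)}\|f\|_p^p$ to $\|P_tf\|_p^p$. For $v\ge1$ and $t'=c_1t/(2p\delta)$ we have $\e^{-c_1t/T_2(v)}\le\min\{1,v\kappa_0(t')\}^{2p\delta}$. So these levels contribute at most
\[
CM^p\int_0^\infty v^{-p\delta}\min\{1,v\kappa_0(t')\}^{2p\delta}\,\frac{\mathrm dv}v=C'M^p\kappa_0(t')^{p\delta}.
\]

\smallskip
(iii) Let $v\ge1$ and take $g$ from Lemma~\ref{lem:flat} with $\tau=T_2(v)/2$. By Jensen's inequality for the spectral measure of $g$, and by H\"older's inequality,
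\[
\frac v{80}\,\e^{-3200t/T_2(v)}\le\|g\|_2^2\,\e^{-t\E(g)/\|g\|_2^2}\le\int g\,P_tg\le v^{1+\delta}(\rho(t)+C\e^{-ct}).
\]
Dividing by $v^{1+\delta}$ and taking the supremum in $v$ proves the first claim.

Let now $q=1$ or $p=\infty$, and $1-1/r=\delta$. The norm of $f\mapsto\Gamma_t*f$ from $L^q$ to $L^p$ is then $\|\Gamma_t\|_r$. Applying the hypothesis to $\varphi*f$ we get $\|\Gamma_t\|_r\le C(\rho(t)+\e^{-ct})$. Fix an integer $n>1/\delta$. By Young's inequality, interpolation and $\|\Gamma_t\|_1\le\|\varphi\|_1$,
\[
(1+o(1))\kappa(nt)=\Gamma_t^{*n}(0)\le\|\Gamma_t\|_{n/(n-1)}^n\le C\|\Gamma_t\|_r^{1/\delta}.\qedhere
\]
\end{proof}

\begin{remark}
By the limit in (i), condition \eqref{sublevel} is also necessary in Theorem~\ref{th:rough} when $K(x,y)=J(x-y)$.

If $J$ is radial, both $\kappa$ and $\kappa_0$ are equivalent to
\[
\kappa_1(t)=\sup_{R\ge1}R^{-N}\e^{-th(R)},
\]
up to constants in front and in the time variable. For $\kappa_0$ this is Proposition~\ref{pro:radial}. For $\kappa$ use that $m\le2h(R)$ when $|\xi|<1/R$, and that $\e^{-tm(\xi)}\le\min\{1,|\xi|^{-N}\kappa_1(ct)\}^2$ when $|\xi|<1$. Thus a tail $|z|^{-N-2}$ gives the rate $(t\log t)^{-N\delta/2}$, faster than \eqref{BPest}. A tail $|z|^{-N}(\log|z|)^{-1-b}$, $b>0$, gives $\exp(-ct^{1/(1+b)})$.
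\end{remark}

\subsection{Optimal estimates for the nonlinear equation}

For $\sigma>1$ there is no exponential remainder, and Theorem~\ref{th:upper}(i) is sharp for every operator and at every time.

\begin{theorem}\label{th:nonlinear}
Assume \eqref{H} with $\sigma>1$, and $\Phi(s)\le As^\sigma$ for $s\ge0$. Let $1\le q<p\le\infty$, and let $\lj$ be any L\'evy operator. If $p=\infty$, it may be any operator as in Section~{\rm\ref{sect:prelim}}. Then, for all $t,M>0$,
\[
cMV^{-\delta}\le\sup_{u_0\in X,\ \|u_0\|_q\le M}\|u(t)\|_p\le CMV^{-\delta},
\]
where $V$ is given in \eqref{twosided} and the constants depend only on $\sigma,A,q,p$. In particular the supremum is finite if and only if $T_p\not\equiv\infty$.
\end{theorem}

\begin{proof}
Only the lower bound remains. Let $v>V$, $k=Mv^{-1/q}$ and $\tau=tk^{\sigma-1}$, so that $T_p(v)>\tau$. Fix $\lambda\in(0,1)$ with $\sqrt{20A\lambda^{\sigma-1}}\le1/160$.

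If $p=\infty$, take $u_0=\lambda k\one_B$ with $B$ from Proposition~\ref{pro:lower}. Then $\|u_0\|_q\le M$ and $\|u(t)\|_\infty\ge\lambda k(1-A\lambda^{\sigma-1})\ge\lambda k/2$.

If $p<\infty$, take $u_0=\lambda kg$ with $g$ from Lemma~\ref{lem:flat}. Again $\|u_0\|_q\le M$. By \eqref{energy} and the Cauchy--Schwarz inequality,
\[
\begin{aligned}
\int u^\eps(t)g&=\int u_0g-\int_0^t\E_\eps(\Phi(u^\eps),g)\d s\\
&\ge\frac{\lambda kv}{80}-\Big(A(\lambda k)^{\sigma+1}v\cdot\frac{20vt}\tau\Big)^{1/2}\ge\frac{\lambda kv}{160}.
\end{aligned}
\]
Letting $\eps\to0$ and using H\"older's inequality, we get $\|u(t)\|_p\ge\lambda kv^{1/p}/160$.

In both cases $\|u(t)\|_p\ge cMv^{-\delta}$. We finish by letting $v$ decrease to $V$.
\end{proof}

\begin{corollary}
If in addition $J$ is radial, then for all $1\le q<p\le\infty$ and $t,M>0$
\[
\sup_{\|u_0\|_q\le M}\|u(t)\|_p\asymp MR^{-N\delta},\qquad\text{where}\quad R^{N(\sigma-1)/q}=tM^{\sigma-1}h(R).
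\]
The constants do not depend on $J$.
\end{corollary}

\begin{proof}
The function $R^{N(\sigma-1)/q}/h(R)$ increases continuously from $0$ to $\infty$, at least as fast as $R^{N(\sigma-1)/q}$. So $R$ is well defined, and $V\asymp R^N$ by Proposition~\ref{pro:radial}.
\end{proof}

For instance, let $J$ be a radial integrable kernel with tail $|z|^{-N-\alpha}$, $0<\alpha<2$. Then $h(R)\asymp(1+R)^{-\alpha}$, and both terms in \eqref{power} are attained. For $q=1$ and $p=\infty$ we obtain
\[
\sup_{\|u_0\|_1\le M}\|u(t)\|_\infty\asymp t^{-\frac1{\sigma-1}}+t^{-\frac N{\alpha+N(\sigma-1)}}M^{\frac\alpha{\alpha+N(\sigma-1)}}.
\]

Two cases are not settled here. When $\sigma=1$ and the equation is nonlinear or has a rough kernel, \eqref{iter} gives a rate for any $T_p$, but we do not claim that it is optimal if $T_p$ is not of power type. The fast diffusion range $\sigma<1$ has not been considered.

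\end{document}
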